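\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\ex}{\mathbf e}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Trace forms of an elliptic arrangement]
{Trace forms and the cohomology\\ of an elliptic arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Levin and Varchenko on the twisted
cohomology of the complement to an elliptic arrangement. We write their
differential forms as traces of products of one-forms, which makes the
residues evident.
\end{abstract}

\maketitle

\section{Introduction}

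Let $E$ be an elliptic curve. Remove finitely many elliptic hyperplanes from
$E^k$ and take cohomology with coefficients in a rank one local system coming
from $E^k$. Levin and Varchenko \cite[Theorem 5.2]{LV} proved that for a
convenient local system only the $k$-th group survives, and that each of its
classes has exactly one representative in an explicit space of theta forms.
We give a short proof of this theorem, with the same hypotheses and the same forms.

The forms of \cite{LV} are built from the equations of $k$ transversal
hyperplanes. We build them from the elliptic curves in which these hyperplanes
meet $k-1$ at a time. The product of $k$ such curves covers $E^k$, and our form
is the trace of a product of one-forms. Its residues are visibly forms of the
same kind. This observation and the exact sequence of a pair prove the theorem
in a single induction.

Several steps of the original proof drop out: the inversion of a matrix of
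leading coefficients, the separate induction that computes residues, the exact
sequence of Orlik--Solomon algebras, and the duality between forms and flags
\cite[Theorems 4.10, 4.14, Lemmas 5.5, 5.3]{LV}. The elliptic Orlik--Solomon
relations, an ingredient in \cite{LV}, are derived afterwards. The proof of the
main theorem uses no result on affine arrangements and no spectral sequence.

We keep two ideas from \cite{LV}: deletion and restriction, which goes back to
the affine case \cite[Section 5.4]{OT}, and the remark that a form without
residues is zero. The vanishing statement was reproved and generalized in
\cite{DSY} by means of a spectral sequence and the Stein property, see also
\cite{DS}. The Leray spectral sequence, used in \cite{Bi} for constant
coefficients, offers another approach to the groups. These methods do not by
themselves produce the forms. Traces are a known device in related problems.
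Finite coverings are used in \cite{CDDMP} to construct forms for toric
arrangements, and direct images of products under integer matrices serve as
symbols for Eisenstein cocycles in \cite{ShV,X}. Our recursive definition of a
logarithmic form imitates that of a canonical form in \cite{ABL}; for the
discriminantal arrangement compare \cite[Section 7.1]{FRV}.

Section \ref{sec discr} fixes notation and states the result for the
discriminantal arrangement. Sections \ref{sec trans} and \ref{sec main} contain
the construction and the proof of the general theorem. In Section \ref{sec comp}
we identify our forms with those of \cite{LV} and deduce the Orlik--Solomon
description and the discriminantal case.

\section{The discriminantal arrangement}
\label{sec discr}

\subsection{The line bundle}
Let $\operatorname{Im}\tau>0$, $\Lambda=\tau\Z+\Z$, $E=\C/\Lambda$, and let
$p:\C^k\to E^k$ be the projection. Write $\ex(x)=e^{2\pi\sqrt{-1}\,x}$ and
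$x\cdot y=\sum x_iy_i$. For $w\in\C^k$, let $\LL_w$ be the line bundle on $E^k$
whose sections are the functions with
\[
f(t+l\tau+m)=\ex(w\cdot l)\,f(t),\qquad l,m\in\Z^k,
\]
equipped with the flat connection $d$. Cohomology with coefficients in $\LL_w$
refers to the local system of horizontal sections. A holomorphic
$\LL_w$-valued form $\omega$ of top degree is closed and has a class $[\omega]$.

Let $\theta$ be the odd Jacobi theta function. For $c\notin\Lambda$ put
\[
\sigma_c(s)=\frac{\theta(c-s)\,\theta'(0)}{\theta(c)\,\theta(s)} .
\]
We need two classical properties. The form $\sigma_c(s)\,ds$ is an
$\LL_c$-valued form on $E$ whose only pole is a simple pole at $s=0$, with
residue $1$. It is unchanged under $(c,s)\mapsto(-c,-s)$.

\subsection{Forms of forests}
Fix $z_1,\dots,z_n\in\C$. The equations $t_i=z_a$ and $t_i=t_j$, $i<j$, define
an arrangement in $\C^k$ and an arrangement in $E^k$. Denote their complements
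by $M_z$ and $\tilde M_z$.

A forest on the nodes $z_1,\dots,z_n,t_1,\dots,t_k$ is \emph{admissible} if each
of its trees contains exactly one $z_a$, called the root. Let $T$ be such a
forest, with its arcs numbered $1,\dots,k$. Let $s_j$ be the end of the $j$-th
arc farther from the root minus the other end. Let $b_j\in\{0,1\}^k$ be the
indicator vector of the nodes $t_i$ that this arc separates from the root.
Following \cite{FRV}, put
\[
\phi_{rat}(T)=\bigwedge_{j=1}^k\frac{ds_j}{s_j},\qquad
\phi_\theta(T)=\bigwedge_{j=1}^k\sigma_{w\cdot b_j}(s_j)\,ds_j .
\]

\begin{thm}[{\cite[Theorems 2.1, 3.3]{LV}}]
\label{thm discr}
Let $z_1,\dots,z_n$ be distinct modulo $\Lambda$, and let
$\sum_{i\in I}w_i\notin\Lambda$ for all nonempty $I\subset\{1,\dots,k\}$. Then
$H^\ell(\tilde M_z;\LL_w)=0$ for $\ell\ne k$, and
$[\phi_{rat}(T)]\mapsto[\phi_\theta(T)]$ defines an isomorphism
$H^k(M_z;\C)\to H^k(\tilde M_z;\LL_w)$.
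\end{thm}

We deduce this from the general theorem in Section \ref{sec deduce}.

\section{Trace forms of transversal hyperplanes}
\label{sec trans}

\subsection{Elliptic planes}
For every $u\in E^k$ fix a lift $\hat u\in\C^k$. An \emph{elliptic $d$-plane} is
a set $X=p(\hat u+V)$, where $V\subset\C^k$ has a basis $b_1,\dots,b_d$ of
integer vectors. The map $s\mapsto\hat u+\sum s_jb_j$ induces a finite
unramified covering and an identification of flat bundles,
\begin{equation}
\label{cover}
\pi:E^d\to X,\qquad \pi^*\LL_w=\LL_{(w\cdot b_1,\dots,w\cdot b_d)} .
\end{equation}
If the $b_j$ form a basis of the lattice $V\cap\Z^k$, then $\pi$ is an
isomorphism. An intersection of planes is a finite disjoint union of planes.
A \emph{hyperplane} of $X$ is a $(d-1)$-plane contained in $X$. Hyperplanes are
\emph{transversal} if the linear equations of their tangent spaces are
independent. We normalize residues by
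$\Res_{x=0}\bigl(\frac{dx}{x}\wedge\alpha\bigr)=\alpha|_{x=0}$.

\subsection{The form of a corner}
A \emph{corner} of a $d$-plane $X$ is a tuple $\beta=(u;H_1,\dots,H_d)$
consisting of $d$ transversal hyperplanes of $X$ and one of their common points
$u$, the \emph{vertex}. The \emph{face} $\partial_j\beta$ is the corner of $H_j$
formed by $u$ and the components through $u$ of the intersections
$H_i\cap H_j$, $i\ne j$.

Let $b_j$ be a primitive integer vector tangent to $X$ and to all $H_i$ with
$i\ne j$. The corresponding covering \eqref{cover} maps the subtorus
$\{s_j=0\}$ onto $H_j$, and its restriction to this subtorus is the covering
attached to $\partial_j\beta$. Assuming that $w\cdot b_j\notin\Lambda$ for all
$j$, define
\begin{equation}
\label{trace}
\omega_\beta=\pi_*\bigl(\sigma_{w\cdot b_1}(s_1)\,ds_1\wedge\dots\wedge
\sigma_{w\cdot b_d}(s_d)\,ds_d\bigr).
\end{equation}
Here $\pi_*$ is the trace, that is, the sum over the sheets of $\pi$. Thus
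$\omega_\beta$ is a meromorphic $\LL_w$-valued $d$-form on $X$. It does not
depend on the signs of the $b_j$, and changing the lift $\hat u$ multiplies it
by a nonzero constant. For $d=0$ it is the vector of the fiber of $\LL_w$ at $u$
that has value $1$ at $\hat u$.

\begin{lem}
\label{lem res}
The form $\omega_\beta$ is holomorphic outside $H_1\cup\dots\cup H_d$, has at
most a simple pole along each $H_j$, and
\begin{equation}
\label{res}
\Res_{H_j}\omega_\beta=(-1)^{j-1}\,\omega_{\partial_j\beta}.
\end{equation}
\end{lem}

\begin{proof}
The product in \eqref{trace} has simple poles along the subtori $\{s_j=0\}$ and
no other poles. Its residue along $\{s_j=0\}$ is $(-1)^{j-1}$ times the product
with the $j$-th factor omitted. Since $\pi$ is a local isomorphism, the residue
of the trace at a general point $y\in H_j$ is the sum of these residues over
the points of $\pi^{-1}(y)\cap\{s_j=0\}$. This sum is the right side of
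\eqref{res}.
\end{proof}

\subsection{Example}
The hyperplanes $t_1+t_2=0$ and $t_1-t_2=0$ of $E^2$ meet in four points. For
the corner with $\hat u=0$ we have $b_1=(1,1)$, $b_2=(1,-1)$, and $\omega_\beta$ is
\[
-\frac12\sum_{l,m\in\{0,1\}}\ex(-lw_1)\,
\sigma_{w_1+w_2}\Bigl(\frac{t_1+t_2+l\tau+m}2\Bigr)\,
\sigma_{w_1-w_2}\Bigl(\frac{t_1-t_2+l\tau+m}2\Bigr)\,dt_1\wedge dt_2 .
\]
The method of \cite{LV} reaches this form by inverting a $4\times4$ matrix, see
\cite[Section 3.3]{G}.

\section{Cohomology of an arbitrary elliptic arrangement}
\label{sec main}

\subsection{Convenient weights}
An \emph{arrangement} in a $d$-plane $X$ is a finite set $\CC$ of hyperplanes of
$X$. Denote its complement in $X$ by $M_\CC$. The case of interest is $X=E^k$;
the other planes occur in the induction.

An \emph{edge} of $\CC$ is a component of the intersection of a subset of $\CC$.
The empty subset gives the edge $X$. The vector $w$ is \emph{convenient} for
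$\CC$ if no edge of positive dimension carries a nonzero holomorphic
$\LL_w$-valued form of top degree. This is the hypothesis of \cite{LV}, since
every edge is a component of a transversal intersection. We assume it from now on.

For $H\in\CC$, let $\CC-H$ be the arrangement with $H$ deleted. Let $\CC^H$ be
the arrangement in $H$ consisting of all components of the intersections
$H\cap H'$, $H'\in\CC-H$. The edges of $\CC-H$ and of $\CC^H$ are edges of
$\CC$, so $w$ is convenient for both.

\subsection{Two spaces of forms}
A \emph{corner of $\CC$} is a corner of $X$ whose hyperplanes belong to $\CC$.
For such a corner $w\cdot b_j\notin\Lambda$. Indeed, if $w\cdot b_j=l\tau+m$ with
$l,m\in\Z$, then the edge $\{p(\hat u+sb_j)\}$ carries the holomorphic form
$\ex(ls)\,ds$. So $\omega_\beta$ is defined. Put
\[
A_\CC=\operatorname{span}\{\omega_\beta\mid\beta\text{ is a corner of }\CC\}.
\]
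Every corner of $\CC^H$ is a face of a corner of $\CC$: for each of its
hyperplanes choose a member of $\CC$ from which it arises, and adjoin $H$.
Hence Lemma \ref{lem res} gives
\begin{equation}
\label{onto}
\Res_H A_\CC=A_{\CC^H}\qquad\text{for all }H\in\CC .
\end{equation}

Define the space $\Omega_\CC$ of \emph{logarithmic forms} recursively. For $d=0$
it is the fiber of $\LL_w$. For $d>0$ it consists of the meromorphic
$\LL_w$-valued $d$-forms on $X$ that are holomorphic on $M_\CC$ and have, along
each $H\in\CC$, at most a simple pole with residue in $\Omega_{\CC^H}$. By Lemma
\ref{lem res}, $A_\CC\subset\Omega_\CC$.

\subsection{The main theorem}
In this subsection all cohomology has coefficients in $\LL_w$. We recall the
standard residue sequence.

\begin{lem}
\label{lem pair}
For $H\in\CC$ and every $\ell$ there is an exact sequence
\begin{equation}
\label{pair}
H^\ell(M_{\CC-H})\longrightarrow H^\ell(M_\CC)
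\xrightarrow{\ r_H\ }H^{\ell-1}(M_{\CC^H}),
\end{equation}
where the first map is restriction, and $r_H[\omega]=[\Res_H\omega]$ for
$\omega\in\Omega_\CC$.
\end{lem}

\begin{proof}
The hypersurface $Z=M_{\CC^H}$ is closed in $M_{\CC-H}$, with complement $M_\CC$.
Write $X=H\times E$ and let $x$ be the coordinate on $E$ near $0$. For a small
smooth function $\epsilon>0$ on $Z$, the set
$U=\{(y,x)\mid y\in Z,\ |x|<2\epsilon(y)\}$ lies in $M_{\CC-H}$. It is the product
of $Z$ and a disc, and the local system on it comes from $Z$. Excision and the
K\"unneth formula give
\[
H^{\ell+1}(M_{\CC-H},M_\CC)\cong H^\ell(U-Z)/H^\ell(U)\cong H^{\ell-1}(Z),
\]
the last map being integration over the circles $|x|=\epsilon(y)$, divided by
$2\pi\sqrt{-1}$. So \eqref{pair} is part of the exact sequence of the pair, and
the formula for $r_H[\omega]$ is Cauchy's formula.
\end{proof}

\begin{thm}
\label{thm main}
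Let $w$ be convenient for an arrangement $\CC$ in a $d$-plane $X$. Then
$H^\ell(M_\CC)=0$ for $\ell\ne d$, we have $A_\CC=\Omega_\CC$, and
$\omega\mapsto[\omega]$ is an isomorphism $A_\CC\to H^d(M_\CC)$.
\end{thm}

\begin{proof}
We use induction on $d$ and, for fixed $d$, on the number of hyperplanes. The
case $d=0$ is trivial. Let $d>0$. If $\CC$ is empty, then $\Omega_\CC=0$ by
convenience. In particular, the local system on the torus $X$ is nontrivial.
A nontrivial rank one local system on a circle has no cohomology, so $H^*(X)=0$
by the K\"unneth formula. If $\CC$ is not empty, choose $H\in\CC$.

\emph{Vanishing.} For $\ell\ne d$ the outer terms of \eqref{pair} are zero by
induction. Hence $H^\ell(M_\CC)=0$.

\emph{The map $A_\CC\to H^d(M_\CC)$ is surjective.} Let $c\in H^d(M_\CC)$. By
induction and \eqref{onto}, $r_Hc=[\Res_H\omega]$ for some $\omega\in A_\CC$. Then
$c-[\omega]$ comes from $H^d(M_{\CC-H})$. By induction it is the class of a form
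in $A_{\CC-H}\subset A_\CC$.

\emph{The map $\Omega_\CC\to H^d(M_\CC)$ is injective.} Let $[\omega]=0$. For
every $K\in\CC$ we have $[\Res_K\omega]=r_K[\omega]=0$, so $\Res_K\omega=0$ by
induction. Thus $\omega$ has no poles on $X$, and $\omega=0$ by convenience.

Since $A_\CC\subset\Omega_\CC$, the two spaces coincide and the map is bijective.
\end{proof}

\section{Comparison with other descriptions of the forms}
\label{sec comp}

\subsection{The forms of Levin and Varchenko}
Let $X=E^k$, and let $H_1,\dots,H_k\in\CC$ be transversal, with $H_j$ given by
$f_j(t)=\sum_it_ia_{ij}-z_j\in\Lambda$ for an integer matrix $a=(a_{ij})$. These
hyperplanes have $N=(\det a)^2$ common points. Modulo $\Lambda^k$ there are also
$N$ vectors $v\in\C^k$ such that $av=w+C\tau+D$ for some $C,D\in\Z^k$. Choose one
from each class and put
\[
\varphi_v=\ex(-C\cdot t)\,\bigwedge_{j=1}^k\sigma_{v_j}(f_j)\,df_j .
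\]
Here $v_j\notin\Lambda$, because its integer multiple $(av)\cdot b_j$ is
congruent to $w\cdot b_j$. The form assigned in \cite[Theorem 4.11]{LV} to a
common point $u$ is, by definition, the linear combination of the $\varphi_v$
whose iterated residue along $H_1,\dots,H_k$ is $1$ at $\hat u$ and $0$ over the
other common points.

\begin{lem}
\label{lem same}
This combination exists, is unique, and equals $\omega_{(u;H_1,\dots,H_k)}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem res}, applied $k$ times, the $N$ forms
$\omega_{(u;H_1,\dots,H_k)}$ have the required iterated residues. They span
$A_\BB$, where $\BB=\{H_1,\dots,H_k\}$. So it suffices to show that the $N$ forms
$\varphi_v$ are independent and lie in $A_\BB$.

For $l,m\in\Q^k$ with $a^Tl,\,a^Tm\in\Z^k$, the quasi-periodicity of $\sigma$ gives
\[
\varphi_v(t+l\tau+m)=\ex\bigl((w+D)\cdot l-C\cdot m\bigr)\,\varphi_v(t).
\]
This character of $(l,m)$ determines $C,D$ modulo $a\Z^k$, hence $v$ modulo
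$\Lambda^k$. So the $\varphi_v$ are independent. Taking $l,m\in\Z^k$ shows that
they are $\LL_w$-valued. They are logarithmic, because in local coordinates
adapted to $\BB$ they have the shape
$g\,dx_1\wedge\dots\wedge dx_k/(x_1\cdots x_r)$ with $g$ holomorphic, and residues
preserve this shape. Finally, $\Omega_\BB=A_\BB$ by Theorem \ref{thm main}.
\end{proof}

Thus $A_\CC$ is the space $A^k_\CC$ of \cite{LV}, and Theorem \ref{thm main} for
$X=E^k$ gives \cite[Theorem 5.2]{LV}.

\subsection{Orlik--Solomon relations}
For a corner $\beta=(u;H_1,\dots,H_d)$ of $\CC$, let $s_j$ be a linear equation
of $T_uH_j$ in $T_uX$, and put
$\eta_\beta=d\log s_1\wedge\dots\wedge d\log s_d$. Let $R_u$ be the space of
rational forms on $T_uX$ spanned by the $\eta_\beta$ with vertex $u$.

\begin{thm}
\label{thm OS}
The rule $\eta_\beta\mapsto\omega_\beta$ defines an isomorphism
$\bigoplus_uR_u\to A_\CC$.
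\end{thm}

\begin{proof}
We show by induction on $d$ that the two families satisfy the same linear
relations. This is clear for $d=0$. Let $d>0$. Define $\Res_H$ on $R_u$ as the
residue along $T_uH$ if $u\in H$, and as zero otherwise. An element of $R_u$
with no residues is zero, since its coefficient is a polynomial that is
homogeneous of degree $-d$. An element of $A_\CC$ with no residues is zero by
convenience. So in both families a relation holds if and only if it holds after
applying every $\Res_H$. In both families $\Res_H$ is given by \eqref{res} if $H$
occurs in $\beta$, and is zero otherwise. The induction hypothesis for the
arrangements $\CC^H$ finishes the proof.
\end{proof}

To interpret this we quote the theorem of Arnold, Brieskorn, Orlik and Solomon,
see \cite{OS} and \cite[Chapters 3 and 5]{OT}. For a finite affine arrangement
in $\C^k$ with complement $M$, let $R_u$ be the span of the forms
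$d\log f_1\wedge\dots\wedge d\log f_k$, where the $f_j$ are equations of
hyperplanes of the arrangement meeting exactly in the point $u$. Then $R_u$ is
the degree $k$ part of the Orlik--Solomon algebra of the hyperplanes through $u$,
and taking classes gives an isomorphism
\begin{equation}
\label{ABOS}
\textstyle\bigoplus_uR_u\cong H^k(M;\C).
\end{equation}
By the first statement, Theorem \ref{thm OS} is \cite[Theorem 5.1]{LV}.

\subsection{Proof of Theorem \ref{thm discr}}
\label{sec deduce}
A set of discriminantal hyperplanes is a graph on the nodes $z_a,t_i$. Both in
$\C^k$ and in $E^k$, its intersection is nonempty exactly when no component of
the graph contains two of the $z_a$. The tangent space of the intersection is
then spanned by the indicator vectors $b$ of the components containing no $z_a$.
By hypothesis $w\cdot b\notin\Lambda$ for each such $b$.

Take a holomorphic $\LL_w$-valued top form on an edge of positive dimension. On
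any line $s\mapsto t+sb$ lying over the edge, its coefficient is an entire
function $\sum_rc_r\ex(rs)$ that is multiplied by $\ex(w\cdot b)$ under
$s\mapsto s+\tau$. Hence $c_r\bigl(\ex(r\tau)-\ex(w\cdot b)\bigr)=0$, and all
$c_r$ vanish. So $w$ is convenient.

The same description shows that the corners are the admissible forests $T$ with
numbered arcs, and that $p$ is a bijection between the affine and the elliptic
vertices. Use the affine vertices as lifts. In the notation of Section
\ref{sec discr} we have $t=\hat u+\sum s_jb_j$. The $s_j$ have integer
coefficients in $t$, so the covering \eqref{cover} has one sheet. Therefore
$\omega_T=\phi_\theta(T)$, while $\eta_T$ is $\phi_{rat}(T)$ with the origin moved
to $\hat u$. Theorem \ref{thm discr} now follows from Theorems \ref{thm main}
and \ref{thm OS} and the isomorphism \eqref{ABOS}. \qed

\end{document}
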